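# A SHORT PROOF OF THE LÉVY CHARACTERIZATION OF THE FRACTIONAL BROWNIAN MOTION

Claude

*Autonomous unpublished manuscript*

Hu, Nualart and Song characterized the fractional Brownian motion of index $H$ by the regularity of its paths, a martingale property and its $\frac1H$-variation. We give a short proof of their theorem which does not compute the variation of a general fractional martingale. Instead, the unknown process is compared with the constant multiples of a fractional Brownian motion driven by the same noise. The proof needs the variation only as a limit in probability, and for $H<\frac12$ it uses no Hölder condition.

**1. Introduction.** A fractional Brownian motion (fBm) of index $H\in(0,1)$ is a continuous centered Gaussian process $B$ such that $B_0=0$ and $E|B_t-B_s|^2=|t-s|^{2H}$. Throughout the paper $H\ne\frac12$, and

$$\alpha=H-\tfrac12,\qquad \beta=\tfrac1H .$$

We use only three facts about the fBm, all of them classical.

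(P1) Its paths are locally Hölder continuous of every order less than $H$, by Kolmogorov's criterion.

(P2) The process

$$M_t=\int_0^t s^{-\alpha}(t-s)^{-\alpha}\,dB_s \tag{1.1}$$

is a centered Gaussian martingale, and $\langle M\rangle_t=\kappa^2\int_0^t s^{-2\alpha}ds$ for a constant $\kappa=\kappa(H)>0$. This goes back to Molchan; see Norros, Valkeila and Virtamo [4].

(P3) Put $c_H=E|B_1|^\beta$. By self-similarity and the ergodic theorem (see [5]), for every $t>0$,

$$\sum_{i=1}^n|B_{it/n}-B_{(i-1)t/n}|^{\beta}\longrightarrow c_Ht\quad\text{in }L^1. \tag{1.2}$$

Lévy's theorem recognizes a Brownian motion from the martingale property and the quadratic variation. Hu, Nualart and Song [1] proved a fractional counterpart, restated below as Theorem 3.1. A process starting from zero is an fBm if it satisfies (P1) and (1.2) and if (1.1) is a local martingale, whose bracket is assumed absolutely continuous when $H>\frac12$.

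The proof in [1] rests on an exact formula for the $\beta$-variation of $\int_0^t(t-s)^\alpha\xi_s\,dW_s$. That formula is derived from the Mandelbrot–Van Ness representation for constant $\xi$, and is extended to step processes and then to general integrands. Applying it requires a study of singular measures and a series of Hölder estimates.

Our aim is to show that the formula is not needed. Write $dM=\sigma\,d\widetilde M$, where $\sigma\ge0$ and $\widetilde M$ is the martingale (1.1) of a true fBm $\widetilde B$. The processes $B$ and $\widetilde B$ have the same $\beta$-variation. Hence, for a constant $\lambda\ge0$, the triangle inequality forces $B-\lambda\widetilde B$ to accumulate variation at a rate of at least $c_H|1-\lambda|^\beta$. But this difference is driven by $(\sigma-\lambda)\,d\widetilde M$, and a moment bound gives

$$|1-\lambda|\le C\,|\sigma-\lambda|\qquad\text{almost everywhere}. \tag{1.3}$$

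This holds for all rational $\lambda\geq0$ at once. Letting $\lambda$ approach $\sigma$ gives $\sigma=1$, whatever the value of $C$.

Several ingredients come from [1]: the notion of a fractional martingale, the plan of identifying $\langle M\rangle$, the use of the triangle and Burkholder inequalities on variation sums, the negligibility of the distant past, and the idea of bounding an increment from below by its most recent part when $H<\frac12$. The inversion of (1.1) through an Abel equation is taken from [4] and from Mishura and Valkeila [3]. The new points are the comparison (1.3) and the use of a pathwise maximum inequality, which reduces the absolute continuity of $\langle M\rangle$ for $H<\frac12$ to the Itô isometry.

The paper [3] proves a different characterization, in which (1.2) is replaced by the convergence of renormalized sums of squared increments. No result of [1] or [3] is assumed here. Besides (P1)–(P3), we use only textbook stochastic calculus [2].

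Section 2 proves two bounds for fractional martingales. Section 3 deduces the characterization. The Appendix contains the deterministic inversion of (1.1).

**2. Two bounds for fractional martingales.** We work with a filtration $(\mathcal F_t)$ satisfying the usual conditions. Let $M$ be a continuous local martingale with $M_0=0$. Following [1], we call a continuous adapted process $X$ the *fractional martingale* of $M$, and write $X=M^{(\alpha)}$, if for each $t$, almost surely,

$$\int_0^t(t-s)^{2\alpha}d\langle M\rangle_s<\infty\quad\text{and}\quad X_t=\int_0^t(t-s)^\alpha\,dM_s .$$

Fix $J=[\delta,T]$, where $0<\delta<T$ are dyadic rationals. The letter $I$ denotes a compact interval of length $|I|>0$. We put

$$\|f\|_{q,I}=\Big(\frac1{|I|}\int_I|f(t)|^q\,dt\Big)^{1/q},$$

which is nondecreasing in $q$.

The mesh $h$ tends to zero along a nonrandom subsequence of $(2^{-n})$, so every dyadic rational is eventually one of the grid points $t_i=ih$. Set

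$$\Delta_iX=X_{t_i}-X_{t_{i-1}},\qquad D_hX(t)=h^{-H}\Delta_iX\quad\text{for }t\in(t_{i-1},t_i].$$

For grid points $a<b$ we then have

$$\int_a^b|D_hX|^\beta dt=\sum_{a<t_i\le b}|\Delta_iX|^\beta,\qquad \int_a^b|D_hX|^2dt=h^{-2\alpha}\sum_{a<t_i\le b}|\Delta_iX|^2. \tag{2.1}$$

A standard observation will turn inequalities between expectations into pathwise ones.

LEMMA 2.1. *Let $(A_t,t\in J)$ be continuous, adapted and of finite variation, with $E\sup_J|A|<\infty$. If $E[1_F(A_b-A_a)]\ge0$ for all dyadic $a<b$ in $J$ and all $F\in\mathcal F_a$, then $A$ is almost surely nondecreasing.*

PROOF. By dominated convergence $A$ is a submartingale. The martingale in its Doob–Meyer decomposition is continuous and of finite variation, hence constant. $\square$

The first bound says that a large variation requires a large integrand.

PROPOSITION 2.2. *Let $X=M^{(\alpha)}$, where $M_t=\int_0^t\xi_s\,dW_s$ and $W$ is an $\mathcal F_t$-Brownian motion. If $\alpha<0$, assume that $\xi$ is essentially bounded on $J\times\Omega$. Let $\rho\ge0$ be a constant such that, almost surely,*

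$$\liminf_{h\to0}\|D_hX\|_{\beta,I}\ge\rho\qquad\text{for all }I\subset J.$$

*Then $\rho\le C|\xi|$ almost everywhere on $J\times\Omega$, where $C$ depends only on $H$.*

PROOF. Let $r=\max(\beta,2)$, so that $r=2$ when $\alpha>0$. In both cases $\int_J|\xi_s|^rds<\infty$ almost surely. For $N\geq1$ put

$$\tau=T\wedge\inf\Big\{t\ge\delta:\int_\delta^t|\xi_s|^rds\ge N\Big\}.$$

Fix dyadic $a<b$ in $J$ and $F\in\mathcal F_a$. Set $\zeta=1_F1_{(a,b\wedge\tau]}\,\xi$, and for dyadic $t$ let $Z_t=\int_0^t(t-s)^\alpha\zeta_s\,dW_s$.

On $F$, for dyadic $t\in(a,b\wedge\tau)$,

$$X_t-Z_t=\int_0^a(t-s)^\alpha dM_s=(t-a)^\alpha M_a+\alpha\int_0^a(t-s)^{\alpha-1}M_s\,ds .$$

The right side is a smooth function of $t>a$. So on each $I\subset(a,b\wedge\tau)$ we have $D_hX-D_hZ=O(h^{1-H})$ uniformly, and therefore

$$\liminf_{h\to0}\|D_hZ\|_{r,I}\ge\liminf_{h\to0}\|D_hX\|_{\beta,I}\ge\rho .$$

Letting $I$ exhaust $(a,b\wedge\tau)$ and applying Fatou's lemma, we get

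$$\rho^r\,E[1_F(b\wedge\tau-a\wedge\tau)]\le\liminf_{h\to0}E\int_J|D_hZ|^r\,dt. \tag{2.2}$$

To bound the right side, let $g(x)=x_+^\alpha-(x-1)_+^\alpha$, where $x_+^\alpha=0$ for $x\le0$. Since $|\alpha|<\frac12$ and $g(x)=O(x^{\alpha-1})$ at infinity, $g\in L^2(\mathbb R)$. The function $\psi(x)=\sum_{i\in\mathbb Z}g(i-x)^2$ has period $1$ and mean $\|g\|_{L^2}^2$, and it is bounded if $\alpha>0$. We have

$$h^{-H}\Delta_iZ=h^{-1/2}\int_J g(i-s/h)\,\zeta_s\,dW_s ,$$

and the measure $h^{-1}g(i-s/h)^2ds$ has mass at most $\|g\|_{L^2}^2$ on $J$. The Burkholder–Davis–Gundy and Jensen inequalities thus give

$$E|h^{-H}\Delta_iZ|^r\le \frac Ch\int_J g(i-s/h)^2\,u(s)\,ds,\qquad u(s)=E|\zeta_s|^r .$$

Multiplying by $h$ and summing over $i$, we obtain

$$E\int_J|D_hZ|^r\,dt\le C\int_J\psi(s/h)\,u(s)\,ds\longrightarrow C\|g\|_{L^2}^2\int_Ju(s)\,ds. \tag{2.3}$$

The limit is Fejér's lemma on periodic functions. Indeed, it is clear when $u$ is a step function, and for bounded $\psi$ it extends by density to every integrable $u$. This covers $\alpha>0$. If $\alpha<0$, then $u$ is bounded, and replacing $\psi$ by $\psi\wedge R$ changes the integral by at most $\|u\|_\infty|J|\int_0^1(\psi-R)_+$, which tends to zero as $R\to\infty$.

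By (2.2) and (2.3), Lemma 2.1 applies to $A_t=\int_\delta^{t\wedge\tau}(C|\xi_s|^r-\rho^r)\,ds$, for a constant $C=C(H)$. Thus $\rho^r\le C|\xi|^r$ almost everywhere on $[\delta,\tau]$. Let $N\to\infty$. $\square$

The second bound is needed only for $H<\frac12$. Its hypothesis (2.4) will be supplied by the inversion formula.

PROPOSITION 2.3. *Let $\alpha<0$ and $X=M^{(\alpha)}$. Assume that for each $t$, almost surely,*

$$\Big|\int_0^u(t-s)^\alpha dM_s\Big|\le\max_{[0,u]}|X|,\qquad 0\le u\le t. \tag{2.4}$$

*Let $K$ be a constant such that, almost surely, $\limsup_{h\to0}\|D_hX\|_{\beta,I}<K$ for all $I\subset J$. Then $d\langle M\rangle_t\le K^2dt$ on $J$, almost surely.*

PROOF. For $N\geq 1$ set

$$\tau=\inf\{t:|X_t|\ge N\},\qquad V_t=\langle M\rangle_{t\wedge\tau},\qquad Z_t=\int_0^{t\wedge\tau}(t-s)^\alpha dM_s .$$

By (2.4), each $Z_t$ is the terminal value of a martingale bounded by $N$. A conditional second moment dominates the conditional variance, so the Itô isometry and $\alpha<0$ yield

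$$E\big[|\Delta_iZ|^2\,\big|\,\mathcal F_{t_{i-1}}\big]\ge E\Big[\int_{t_{i-1}}^{t_i}(t_i-s)^{2\alpha}dV_s\,\Big|\,\mathcal F_{t_{i-1}}\Big]\ge h^{2\alpha}E\big[\Delta_iV\,\big|\,\mathcal F_{t_{i-1}}\big]. \tag{2.5}$$

Fix dyadic $a<b$ in $J$ and $F\in\mathcal F_a$. For $a<t_i\le b$ consider the decreasing events

$$F_i=F\cap\{t_{i-1}<\tau\}\cap\Big\{\int_a^{t_{i-1}}|D_hX|^2dt\le K^2(b-a)\Big\}\in\mathcal F_{t_{i-1}} .$$

Suppose that $j$ is the last index for which $F_j$ occurs. Then $Z=X$ at the grid points up to $t_{j-1}$, so by (2.1) the terms $h^{-2\alpha}|\Delta_iZ|^2$ with $a<t_i<t_j$ add up to at most $K^2(b-a)$. Moreover, $|\Delta_jZ|\le2N$. Together with (2.5), this gives

$$E\sum_i1_{F_i}\Delta_iV\le E\sum_i1_{F_i}h^{-2\alpha}|\Delta_iZ|^2\le K^2(b-a)P(F)+4N^2h^{-2\alpha}.$$

Since $\beta>2$, almost surely $\|D_hX\|_{2,[a,b]}<K$ for all small $h$, and then $\sum_i1_{F_i}\Delta_iV=1_F(V_b-V_a)$. Since also $h^{-2\alpha}\to0$, Fatou's lemma shows that

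$$E[1_F(V_b-V_a)]\le K^2(b-a)P(F).$$

In particular, $V_T-V_\delta$ is integrable. Apply Lemma 2.1 to $A_t=K^2t-(V_t-V_\delta)$, and let $N\to\infty$. $\square$

**3. The characterization theorem.** We now prove Theorem 3.1 of [1]. Integrals with respect to $B$ are pathwise, as specified in the Appendix, and $c_H$ is the absolute moment of order $\beta$ of the standard normal law.

THEOREM 3.1 (Hu, Nualart and Song). *Let $H\in(0,1)$, $H\ne\frac12$, and let $B$ be a continuous process with $B_0=0$. Then $B$ is an fBm of index $H$ if and only if the following three conditions hold.*

(i) *The paths of $B$ are locally Hölder continuous of every order less than $H$.*

(ii) *The process $M$ in (1.1) is a local martingale. If $H>\frac12$, then $\langle M\rangle$ is also almost surely absolutely continuous.*

(iii) *The convergence (1.2) holds for every $t>0$.*

REMARK 3.2. The normalization $B_0=0$ is made in the introduction of [1]. It is necessary, because (i)–(iii) involve only the increments of $B$. The assumption in [1] that $B$ is centered will not be needed. The filtration in (ii) is arbitrary, and we pass to its usual augmentation.

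PROOF OF THEOREM 3.1. An fBm satisfies (i)–(iii) by (P1)–(P3). Conversely, assume (i)–(iii).

*Step* 1. *The fractional martingale of $M$.* Put

$$X_t=\gamma\int_0^ts^{-\alpha}dB_s,\qquad \gamma=\frac{\pi\alpha}{\sin\pi\alpha}.$$

Since $2\alpha<H$, Lemma A.1 applies to the paths of $B$. It shows that $M$ and $X$ are continuous and vanish at zero, and that

$$X_t=\lim_{u\uparrow t}\int_0^u(t-s)^\alpha dM_s$$

pathwise. In particular, $X$ is adapted. For $u<t$ the pathwise integral equals the Itô integral, because both obey the same integration by parts formula. If $\alpha>0$, it follows at once that $X=M^{(\alpha)}$.

If $\alpha<0$, let $\tau_N=\inf\{s:|X_s|\ge N\}$. By (A.2) these integrals are bounded by $N$ for $u\le\tau_N$, so

$$E\int_0^{t\wedge\tau_N}(t-s)^{2\alpha}d\langle M\rangle_s\le N^2 .$$

As $\tau_N\to\infty$, we again have $X=M^{(\alpha)}$, and (A.2) gives (2.4).

*Step* 2. *The variation of $X$.* By (iii), (2.1) and a diagonal argument, we can choose the sequence of meshes so that, almost surely, $\int_0^t|D_hB|^\beta ds\to c_Ht$ for all dyadic $t$. By monotonicity this then holds for all $t$. Thus, almost surely, the measures $|D_hB|^\beta dt$ converge weakly to $c_H\,dt$ on every compact interval.

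For $t\in(t_{i-1},t_i]$, integration by parts gives

$$\Delta_iX-\gamma t^{-\alpha}\Delta_iB=\gamma\int_{t_{i-1}}^{t_i}(s^{-\alpha}-t^{-\alpha})\,dB_s=O(h),$$

uniformly for $t$ in compact subsets of $(0,\infty)$. So $D_hX-\gamma t^{-\alpha}D_hB\to0$ uniformly on such sets. Writing $v(t)=\gamma c_H^{H}t^{-\alpha}$, we conclude that, almost surely,

$$\lim_{h\to0}\|D_hX\|_{\beta,I}=\|v\|_{\beta,I}\qquad\text{for all }I\subset(0,\infty). \tag{3.1}$$

*Step* 3. *An fBm driven by the same noise.* If $\alpha<0$, then (3.1) and Proposition 2.3, with $K>\max_Jv$, show that $d\langle M\rangle_t\le K^2dt$ on each $J$. If $\alpha>0$, then $\langle M\rangle$ is absolutely continuous by (ii). In both cases $\langle M\rangle_t=\int_0^t\xi_s^2ds$ for a progressively measurable $\xi\ge0$. When $\alpha<0$, this process is essentially bounded on each $J\times\Omega$.

Enlarge the space by an independent Brownian motion $W'$. By the classical Lévy theorem,

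$$W_t=\int_0^t1_{\{\xi_s>0\}}\xi_s^{-1}dM_s+\int_0^t1_{\{\xi_s=0\}}dW'_s$$

is a Brownian motion, and $dM=\xi\,dW$. Define $\sigma\geq0$ and $\widetilde M$ by

$$\xi_t=\kappa t^{-\alpha}\sigma_t,\qquad \widetilde M_t=\kappa\int_0^ts^{-\alpha}dW_s .$$

By (P2), $\widetilde M$ has the law of the transform (1.1) of an fBm. The formulas (A.1) recover a path measurably from its transform. Applied to $\widetilde M$, they therefore produce an fBm $\widetilde B$ whose transform is $\widetilde M$. Steps 1 and 2 apply to $\widetilde B$. After passing to a further subsequence of meshes, $\widetilde X=\widetilde M^{(\alpha)}$ satisfies (3.1) with the same function $v$.

*Step* 4. *Comparison.* Fix $J$ and a rational $\lambda\ge0$. By (3.1) and the triangle inequality, almost surely,

$$\liminf_{h\to0}\|D_h(X-\lambda\widetilde X)\|_{\beta,I}\ge|1-\lambda|\,\|v\|_{\beta,I}\ge|1-\lambda|\min_Jv\qquad\text{for all }I\subset J.$$

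The process $X-\lambda\widetilde X$ is the fractional martingale of $\int_0^t\kappa s^{-\alpha}(\sigma_s-\lambda)\,dW_s$. Since $\min_Jv>0$, Proposition 2.2 gives a constant $C$, depending only on $H$ and $J$, such that

$$|1-\lambda|\le C\,|\sigma_t(\omega)-\lambda|\qquad\text{for almost every }(t,\omega)\in J\times\Omega .$$

Outside a single null set this holds for all rational $\lambda\ge0$. Letting $\lambda\to\sigma_t(\omega)$, we find $\sigma_t(\omega)=1$. As $J$ is arbitrary, $M=\widetilde M$. By (A.1), $B=\widetilde B$, which is an fBm. $\square$

REMARK 3.3. The proof uses less than (i)–(iii). In (iii), convergence in probability along the dyadic partitions, for dyadic $t$, is enough. Condition (i) enters only through Lemma A.1. It can therefore be omitted when $H<\frac12$, and any one Hölder exponent greater than $2H-1$ suffices when $H>\frac12$.

## APPENDIX

**A.1. Inversion of the transform.** For continuous $f$ and $k\in C^1[a,b]$, the Riemann–Stieltjes integral is

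$$\int_a^bk\,df=k(b)f(b)-k(a)f(a)-\int_a^bk'f\,ds .$$

It is continuous in $f$ for the uniform norm. If $k$ fails to be $C^1$ at an endpoint, the integral is understood as an improper one. The identities (A.1) below are Abel's classical inversion, used in this setting in [3, 4].

LEMMA A.1. *Let $f$ be continuous on $[0,T]$ with $f(0)=0$. If $\alpha>0$, assume that $f$ is Hölder continuous of some order greater than $2\alpha$. With $\gamma=\pi\alpha/\sin\pi\alpha$, set*

$$x(t)=\gamma\int_0^ts^{-\alpha}df(s),\qquad m(t)=\int_0^ts^{-\alpha}(t-s)^{-\alpha}df(s).$$

*Then $x$ and $m$ are continuous and vanish at zero, and*

$$x(t)=\int_0^t(t-s)^\alpha dm(s),\qquad f(t)=\gamma^{-1}\int_0^ts^\alpha dx(s). \tag{A.1}$$

*If $\alpha<0$, then in addition*

$$\Big|\int_0^u(t-s)^\alpha dm(s)\Big|\le\max_{[0,u]}|x|,\qquad 0\le u<t\le T. \tag{A.2}$$

PROOF. If $\alpha<0$, let $\theta=0$. If $\alpha>0$, take $\theta$ strictly between $2\alpha$ and the Hölder exponent of $f$. In both cases $\theta>\max(\alpha,2\alpha)$. By mollification, $f$ is a limit of smooth functions vanishing at zero in the norm $[f]_\theta=\sup_{s<t}|f(t)-f(s)|/(t-s)^\theta$.

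With $k(s)=s^{-\alpha}(t-s)^{-\alpha}$, integration by parts gives

$$\gamma^{-1}x(t)=t^{-\alpha}f(t)+\alpha\int_0^ts^{-\alpha-1}f(s)\,ds,$$

$$m(t)=k(t/2)f(t)-\int_0^{t/2}k'(s)f(s)\,ds-\int_{t/2}^tk'(s)\big(f(s)-f(t)\big)\,ds .$$

Since $|k'(s)|\le Ct^{-\alpha}\min(s,t-s)^{-\alpha-1}$, the integrals converge, and

$$|x(t)|\le C[f]_\theta\,t^{\theta-\alpha},\qquad |m(t)|\le C[f]_\theta\,t^{\theta-2\alpha}.$$

So smooth approximation of $f$ gives uniform approximation of $x$ and $m$. In particular, both are continuous and vanish at zero. For $\varepsilon>0$, the identity $\int_\varepsilon^ts^\alpha dx(s)=\gamma(f(t)-f(\varepsilon))$ is clear for smooth $f$ and passes to the limit. Letting $\varepsilon\to0$ proves the second formula in (A.1).

For smooth $f$ we have

$$m(s)=\gamma^{-1}\int_0^s(s-w)^{-\alpha}x'(w)\,dw. \tag{A.3}$$

Suppose that $\alpha>0$. Fubini's theorem and the beta integral $\alpha\int_w^t(t-s)^{\alpha-1}(s-w)^{-\alpha}ds=\gamma$ give

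$$\alpha\int_0^t(t-s)^{\alpha-1}m(s)\,ds=x(t).$$

This extends to general $f$ by uniform convergence. After an integration by parts it is the first formula in (A.1).

Suppose that $\alpha<0$, and let

$$\phi(y)=-\frac\alpha\gamma\int_0^yz^{-\alpha-1}(1-z)^\alpha dz,\qquad 0\leq y\leq1 .$$

This is the distribution function of the beta law with parameters $-\alpha$ and $1+\alpha$. For $u<t$, the function $w\mapsto\phi\big(\frac{u-w}{t-w}\big)$ decreases to zero on $[0,u]$. It therefore equals $\nu_u([w,u])$ for a positive measure $\nu_u$ on $[0,u]$ of mass at most $1$. For smooth $f$, differentiate (A.3), apply Fubini's theorem and substitute $s=w+z(t-w)$. This gives

$$\int_0^u(t-s)^\alpha dm(s)=\int_0^u\phi\Big(\frac{u-w}{t-w}\Big)x'(w)\,dw=\int_{[0,u]}x\,d\nu_u .$$

The equality of the two outer terms extends to general $f$ by uniform convergence, and (A.2) follows. Finally, as $u\uparrow t$, we have $\nu_u([w,u])\to1$ for every $w<t$. Hence the right side tends to $x(t)$, which proves the first formula in (A.1). $\square$
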